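# Generalized Dimensions of Quasiperiodic Chains at Weak Coupling: a Square Root Law for the Correlation Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the weak coupling behavior of the generalized dimensions $D_q$ of the density of states of infinite Sturmian chains, for every incommensurability of bounded type. For $q<2$ the correction is linear in the potential strength $\lambda$, with a coefficient that differs in general from the prediction of first order perturbation theory. The correlation dimension $D_2$ deviates from 1 as $\sqrt\lambda$, and a universal crossover describes the neighborhood of $q=2$. For $2<q<4$ the correction is of order $\lambda^{q/2}$ and depends on the irrational. For the golden mean it is given by the zeta function of $\mathbb Q(\sqrt5)$.

## I. Introduction

An arbitrarily weak quasicrystalline potential turns the band of a periodic chain into a Cantor set of zero measure [1,2]. The approach to the periodic chain is therefore singular, and the multifractal exponents of the density of states (DOS) measure how singular it is.

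We study the Hamiltonian
$$H=\sum_i t_{i+1}|i\rangle\langle i+1|+v_i|i\rangle\langle i|+t_i|i\rangle\langle i-1| ,\tag{1}$$
built on the Sturmian sequence $\sigma_i=\lfloor(i+1)\omega\rfloor-\lfloor i\omega\rfloor$. The irrational $\omega\in(0,1)$ is of bounded type: $\|n\omega\|\ge c_0/|n|$ for $n\ne0$, where $\|\cdot\|$ is the distance to $\mathbb Z$. We consider the three models of Rüdinger and Sire [3], with $\lambda>0$ (the other sign is treated identically):

- *diagonal:* $t_i=1$ and $v_i=\lambda(2\sigma_i-1)$;
- *off-diagonal:* $t_{i+1}=1+\lambda\sigma_i$ and $v_i=0$;
- *onsite:* $t_i=1$, with $v_i=\lambda$ if $\sigma_i\neq\sigma_{i+1}$ and $v_i=-\lambda$ otherwise.

For the DOS $\nu$ of the infinite chain and $q\ne1$, the generalized dimensions [4] are defined by
$$\tau(q)=(q-1)D_q=\liminf_{r\to0}\frac{\ln S_q(r)}{\ln r},\qquad S_q(r)=\int\nu([E-r,E+r])^{q-1}\,d\nu(E).\tag{2}$$

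Rüdinger and Sire expanded the band widths of periodic approximants to first order in $\lambda$, using the gap widths of [5]. They predicted $D_q=1-4\lambda/\pi^2$ for the first two models and
$$D_q=1-\frac{16\lambda}{\pi^{5/2}}\,\frac{\Gamma(\frac{3-q}2)}{(2-q)\Gamma(\frac{2-q}2)},\qquad D_2=1-\frac{8\lambda}{\pi^2},\tag{3}$$
for the onsite model, with no first order correction for $q>2$.

Later rigorous work at weak coupling has given bounds and limits. For the Fibonacci chain, Damanik and Gorodetski bounded $1-D_0$ above and below by multiples of $\lambda$. They also showed that the dimension of $\nu$ tends to 1 and its optimal Hölder exponent to $1/2$ [6]. Strict inequalities between these exponents hold at every coupling [7], and the local dimension can vary along the spectrum of a tridiagonal Fibonacci chain [8]. For $\omega$ of bounded type, Luna proved that the dimension of the spectrum tends to 1 [9], and Jang and Luna proved its invariance under the Gauss map [10]. The results of Cao and Qu on typical $\omega$ require large coupling [11].

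Here we obtain the leading correction to $D_q$ in the range $q<4$. For $0\le k\le1$ put
$$\kappa(k)=\frac{\lambda}{\pi^2}\ \ \text{(diagonal, off-diagonal)},\qquad \kappa(k)=\frac{2\lambda}{\pi^2}|\cos\pi k|\ \ \text{(onsite)},\tag{4}$$
and let $\kappa_-$ and $\kappa_+$ be the minimum and maximum of $\kappa$. Let $Z^-(\tau)$ and $Z^+(\tau)$ be the limits, as $A\to\infty$, of the infimum and the supremum over $N\geq1$ of
$$\frac1{\ln A}\sum_{N\le n<AN}(n\|n\omega\|)^{-\tau}.$$
They exist by super- and subadditivity, and are positive and finite for $\tau>1$.

**Theorem.** Fix $\omega$ of bounded type and let $\lambda\to0$.

(a) For fixed $q<2$, $q\ne1$,
$$D_q=1-2\sqrt\pi\,\kappa_\pm\,\frac{\Gamma(1-\frac q2)}{\Gamma(\frac{3-q}2)}+o(\lambda),\tag{5}$$
with $\kappa_-$ for $q<1$ and $\kappa_+$ for $q>1$.

(b) For fixed real $x$,
$$\tau(2+x\sqrt{\kappa_+})=1+\frac{3x-\sqrt{x^2+32}}4\,\sqrt{\kappa_+}+o(\sqrt\lambda).\tag{6}$$
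In particular $D_2=1-\sqrt{2\kappa_+}+o(\sqrt\lambda)$.

(c) For fixed $2<q<4$,
$$Z^-(q/2)-o(1)\le\frac{q/2-\tau(q)}{\kappa_+^{q/2}}\le Z^+(q/2)+o(1).\tag{7}$$
For quadratic irrationals $Z^-=Z^+$. For fixed $q\ge4$, $\tau(q)=q/2+O(\lambda^2)$.

We first compute the size of all gaps, uniformly in their label (II). We then deduce the theorem (III) and compare it with first order perturbation theory (IV).

## II. Gap structure for small potential

The constants $c$, $C$ and those implied by $O$ and $\asymp$ do not depend on $\lambda$, on the gap label or on the order of the approximant.

### A. Periodic approximants

Let $\mathsf x$ be the more frequent letter and $\mathsf y$ the other. The sequence $\sigma$ is a concatenation of the words $\mathsf x$ and $\mathsf{xy}$. In the onsite model these carry the potentials $(-\lambda)$ and $(\lambda,\lambda)$.

To a word of length $n$ with $p$ ones we attach the vector $a=(n,p)$ and the number $\beta(a)=n\omega-p$. The two initial words give a basis $a_0,b_0$ of $\mathbb Z^2$ on which $\beta$ has opposite signs. At each step of the Farey algorithm the two words are concatenated, and $a_l+b_l$ replaces the vector on which $\beta$ has the same sign.

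We call $a_l,b_l,a_l+b_l$ the $l$-th triple and put $n_l=n(a_l+b_l)$. Since $\omega$ is of bounded type, $n\asymp n_l$ and $|\beta|\asymp1/n_l$ on this triple, and $1+c\le n_{l+1}/n_l\le2$. The coordinates $(n,\beta)$ are unimodular. Hence, for linear and quadratic forms that are $O(1)$ on the $l$-th triple,
$$\begin{aligned}\mu n+\mu'\beta&:\quad\mu=O(n_l^{-1}),\quad\mu'=O(n_l),\\ \xi n^2+2\gamma n\beta+\zeta\beta^2&:\quad\xi=O(n_l^{-2}),\quad\gamma=O(1),\quad\zeta=O(n_l^2).\end{aligned}\tag{8}$$

Let $T_a$ be the product over a word of the matrices $-t^{-1}\begin{pmatrix}E-v&-1\\t^2&0\end{pmatrix}$, and let $x_a=\frac12\operatorname{tr}T_a$. The standard trace identities [2] state that $x_{a+2b}+x_a=2x_{a+b}x_b$, and that
$$I(E)=x_a^2+x_b^2+x_{a+b}^2-2x_ax_bx_{a+b}-1\tag{9}$$
is the same for all triples. The initial triple gives, for the three models respectively,
$$I=\lambda^2,\qquad I=\tfrac14\big(1+\lambda-(1+\lambda)^{-1}\big)^2,\qquad I=\lambda^2(E-\lambda)^2 .$$

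In the upper half-plane define
$$\Theta(E)=1+\frac i\pi\Big[\int\ln(E-E')\,d\nu(E')-\langle\ln t\rangle\Big].$$
Its boundary value is $N(E)+iL(E)/\pi$, where $N$ is the integrated DOS and $L$ the Lyapunov exponent. On the convex hull of the spectrum $E=-2\cos\pi N(E)+O(\lambda)$, so that
$$\sqrt{I(E)}=\pi^2\kappa(N(E))+O(\lambda^2).\tag{10}$$

Let $\Theta_a$ be the corresponding function for the periodic chain built on the word $a$, and put $\theta_a=\pi n(a)\Theta_a$. By Floquet and oscillation theory [12], $x_a=\cos\theta_a$. For real $E$, $\operatorname{Re}\theta_a$ equals modulo $\pi$ the rotation angle of $T_a$, which is zero when $|x_a|\ge1$.

### B. Approximate additivity of the Floquet angles

We claim that for every triple and every $E\in[-3,3]$,
$$\epsilon:=\theta_{a+b}-\theta_a-\theta_b=O(\lambda^{1/4}).\tag{11}$$

*Imaginary part.* Equation (9) factorizes as
$$I=4\sin\tfrac\epsilon2\,\sin(\theta_a+\tfrac\epsilon2)\,\sin(\theta_b+\tfrac\epsilon2)\,\sin(\theta_a+\theta_b+\tfrac\epsilon2).\tag{12}$$
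Write $y_a=\operatorname{Im}\theta_a\ge0$. If $\operatorname{Im}\epsilon>0$, each sine has modulus at least $\operatorname{Im}\epsilon/2$. Thus $y_{a+b}\le y_a+y_b+C\sqrt\lambda$. By the symmetry of (9), the same holds after any permutation of the three angles. This gives $\operatorname{Im}\epsilon=O(\sqrt\lambda)$ whenever $\min(y_a,y_b)\le y_0:=C_1\sqrt\lambda$, for any fixed $C_1$.

Otherwise $y_a,y_b>y_0$ on the whole vertical half-line above $E$, because these functions increase with $\operatorname{Im}E$. On this half-line
$$|I|\le C\lambda^2(1+|E|)^2\le C\lambda^2e^{2y_a},$$
whereas $|\epsilon|=y_0$ would give $|I|\ge cy_0^4e^{2y_a}$ by (12). For large $C_1$ the value $|\epsilon|=y_0$ is therefore never taken. Since $\epsilon\to0$ at $i\infty$, we get $|\epsilon|<y_0$.

*Real part.* On the real axis $\operatorname{Re}\epsilon$ is continuous, and it vanishes at $E=-3$. It suffices to show that it stays within $C\lambda^{1/4}$ of $\pi\mathbb Z$. This is clear if none of the three matrices is elliptic. By the cyclic symmetry of $T_a,T_b,(T_aT_b)^{-1}$ we may thus assume that $T_a$ is elliptic.

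In $SU(1,1)$, conjugate $T_a$ to $\operatorname{diag}(e^{i\theta},e^{-i\theta})$. If $u$ is the upper left entry of $T_b$, that of $T_aT_b$ is $e^{i\theta}u$, and (9) becomes $I=(|u|^2-1)\sin^2\theta$. The rotation angle of a matrix with upper left entry $u$ is $\operatorname{sgn}(\operatorname{Im}u)\arccos\operatorname{Re}u$ if $|\operatorname{Re}u|<1$, and zero otherwise. Modulo $\pi$, this function is even, is $\frac12$-Hölder on $|u|\ge1$, and equals $\arg u$ on $|u|=1$.

If $|\sin\theta|\ge\sqrt\lambda$, then $|u|=1+O(\lambda)$. If not, then $\theta=O(\sqrt\lambda)$ modulo $\pi$ and $e^{i\theta}u=\pm u+O(\sqrt\lambda)$. In both cases the angles add up to within $O(\lambda^{1/4})$. This proves (11).

*Summing the errors.* Let $\mu_ln+\mu_l'\beta$ be the linear form with values $\theta_{a_l},\theta_{b_l}$ on $a_l,b_l$. By (8) and (11),
$$\mu_{l+1}-\mu_l=O(\lambda^{1/4}/n_l),\qquad\mu'_{l+1}-\mu'_l=O(\lambda^{1/4}n_l).$$
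Also $\mu_0'=O(\sqrt\lambda)$, by comparison with the free chain. Summing the geometric series gives $\theta_a=\mu_\infty n(a)+O(\lambda^{1/4})$ on every triple.

Hence $\Theta_{a_l+b_l}$ converges uniformly on $[-3,3]$. On the rest of the real axis it converges uniformly because the periodic densities of states converge weakly to $\nu$. By the maximum principle it converges to $\Theta$ uniformly on the closed half-plane. So $\Theta$ is continuous there, and
$$\theta_a(E)=\pi n(a)\Theta(E)+O(\lambda^{1/4})\qquad\text{on every triple, for }|E|\le3.\tag{13}$$

If $L(E)>0$, then $\operatorname{Re}\theta_a\in\pi\mathbb Z$ on all triples of large order. By (11) these real parts are then exactly additive, and so $N(E)\in\mathbb Z+\omega\mathbb Z$.

Since $\operatorname{Re}\Theta'>0$, the map $\Theta$ is univalent. Its image is therefore a comb domain $\Omega$ in the sense of Marchenko and Ostrovskii [13]. This is the half-strip $\{0<\operatorname{Re}z<1,\ \operatorname{Im}z>0\}$ with vertical slits removed at the points $k_j=\{j\omega\}$, $j\neq0$. The heights of the slits are
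$$h_j=\max\{L(E)/\pi:\ N(E)=k_j\}.$$

### C. Heights of the slits

We now show that, uniformly in $j$,
$$h_j=\frac{\kappa(k_j)+O(\lambda^{17/16})}{|j|}.\tag{14}$$
For fixed $j$ this agrees with the gap widths of [5]. The uniformity is what is needed for the infinite chain.

Put $r=\lambda^{1/8}$, and let $l$ be the first index with $n_l\ge|j|/r$. Write $k_j=j\omega+m$ and $z=\Theta(E)-k_j$, and consider a real $E$ with $|z|\le2r/n_l$. Let $l'\ge l$ be the last index with $n_{l'}|z|\le2r$; if $z=0$, we let $l'\to\infty$. On the triples from $l$ to $l'$, equation (13) gives
$$\tilde\theta_a:=\theta_a-\pi\big(mn(a)+jp(a)\big)=\pi\big(j\beta(a)+zn(a)\big)+O(r^2)=O(r).\tag{15}$$
The shift is additive in $a$, so the numbers $\cos\tilde\theta_a=\pm x_a$ obey the same trace identities.

The squares $X_a=\tilde\theta_a^2$ are real. Let $Q_i=\xi_in^2+2\gamma_in\beta+\zeta_i\beta^2$ be the real quadratic form with values $X_a$ on the $i$-th triple. Write (9) as the product of the two factors $\cos\tilde\theta_{a+b}-\cos(\tilde\theta_a\pm\tilde\theta_b)$ and expand the cosines. This gives
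$$I(E)\,(1+O(r^2))=\tfrac14(X_{a+b}-X_a-X_b)^2-X_aX_b=\gamma_i^2-\xi_i\zeta_i.\tag{16}$$

Suppose the next triple contains $a+2b$; the other case is symmetric. By the trace recursion, $X_{a+2b}-Q_i(a+2b)$ is a fixed analytic function of $(X_a,X_b,X_{a+b})$ near the origin. It vanishes where the discriminant in (16) vanishes, since $Q_i$ is then the square of a linear form. By Weierstrass division it is divisible by this discriminant, and so it is $O(\lambda^2)$. Thus $\xi_{i+1}-\xi_i=O(\lambda^2/n_i^2)$ by (8), and
$$\xi_l=\xi_{l'}+O(\lambda^2r^2/j^2).$$

By (15), $Q_i=\pi^2(j\beta+zn)^2+O(r^3)$ on the $i$-th triple. Applying (8) at the indices $l$ and $l'$ gives
$$\zeta_l=\pi^2j^2(1+O(r)),\qquad\gamma_l=\pi^2jz+O(r^3),\qquad\xi_{l'}=\pi^2z^2(1+O(r)).$$
Inserting these into (16), we arrive at
$$\gamma_l^2-\pi^4j^2z^2(1+O(r))=I(E)+O(\lambda^2r^2).\tag{17}$$

*Upper bound.* In the gap with label $j$, $z$ is purely imaginary, and (17) gives $\pi^2|jz|\le\sqrt I+O(\lambda r)$. This bound on $|z|$ is much smaller than $r/n_l\asymp r^2/|j|$. By continuity from an edge of the gap, our assumption on $z$ holds throughout the gap. With (10), this is the upper bound in (14).

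*Lower bound.* Let $E$ run through the interval where $|N(E)-k_j|\le r/n_l$. All other labels in this interval have modulus at least $c|j|/r^2$, so their heights are $O(\lambda r^2/|j|)$. Hence (17) holds on the whole interval.

At its ends $\gamma_l=\pm\pi^2jr/n_l+O(r^3)$, with main term of order $r^2$. So $\gamma_l$ vanishes at some $E$, and there (17) gives
$$\pi^2|j|\operatorname{Im}z\ge\sqrt I-O(\lambda\sqrt r).$$
If $N(E)=k_j$, this is the lower bound in (14). If not, then $\operatorname{Im}z=O(\lambda r^2/|j|)$. In that case $\sqrt I=O(\lambda\sqrt r)$, and the lower bound is trivial.

## III. Generalized dimensions of the density of states

We fix a small $\eta>0$, and take the limit $\lambda\to0$ before $\eta\to0$. Constants may depend on $\tau$. Those multiplying powers of $\lambda$, and overall prefactors, may also depend on $\eta$.

### A. Removing the slits

The labels with $2^{m-1}<|j|\le2^m$ form generation $m\ge0$. Put $R_m=\eta2^{-m}$. The points $0$, $1$ and $k_j$, $|j|\le2^m$, are at least $c_02^{-m-1}$ apart. The boxes
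$$|\operatorname{Re}z-k_j|\le R_m,\qquad0\le\operatorname{Im}z\le R_m$$
of generation $m$ are therefore disjoint, and they avoid the earlier slits and the sides of the strip.

Take a smooth function $\chi_0$ supported in $(-1,1)$ and equal to 1 on $[-\frac12,\frac12]$. Its almost analytic extension $\chi(x+iy)=(\chi_0(x)+iy\chi_0'(x))\chi_0(y)$ satisfies $|\bar\partial\chi|\le C|y|$. Let $f_m$ be the identity outside the boxes of generation $m$, and inside them let
$$f_m(k_j+z)=k_j+z+\chi(z/R_m)\Big(\sqrt{z^2+h_j^2}-z\Big).\tag{18}$$

In the inner half of a box, $f_m$ is the conformal map that removes the slit. Elsewhere $Df_m=\mathrm{Id}+O(\lambda^2)$, by (14). Thus $f_m$ maps the complement of the slits of generation $m$ homeomorphically onto the half-strip, and it preserves each box. It moves points by $O(\lambda2^{-m})$ and satisfies $\operatorname{Im}f_m(z)\le\frac32\operatorname{Im}z$. Its complex dilatation is at most $C\lambda^2\operatorname{Im}z/R_m$, and vanishes for $\operatorname{Im}z>R_m$.

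Set $F_M=f_0\circ\dots\circ f_M$ and follow a point through this composition. After the first step at which its height is at most $R_m$, the height grows by at most $\frac32$ per step, while $R_m$ doubles. The dilatations thus sum to a geometric series. So $F_M$ is $K$-quasiconformal with $K=1+C\lambda^2$, *uniformly in $M$*.

The inverses $F_M^{-1}$ converge uniformly on the closed half-strip to a continuous map $\Psi$. Since $\operatorname{Im}F_M^{-1}(z)\ge(\frac23)^{M+1}\operatorname{Im}z$, the sequence is eventually constant near each interior point. Also, each point of $\Omega$ is fixed by all $f_m$ with $m$ large. Hence $\Psi$ is a $K$-quasiconformal map of the half-strip onto $\Omega$.

It follows that $\phi=-\cos(\pi\,\Psi^{-1}\circ\Theta)$ is a $K$-quasiconformal self-map of the upper half-plane fixing $\infty$. By reflection and Mori's theorem [14], $\phi$ and $\phi^{-1}$ are Hölder continuous with exponent $1/K$ on compact subsets of $\mathbb R$. By (2), the function $\tau_0(q)$ of the image measure $\nu_0=\phi_*\nu$ satisfies
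$$\tau(q)=\tau_0(q)\,(1+O(\lambda^2)).\tag{19}$$

The measure $\nu_0$ is explicit. It is the image of Lebesgue measure on $(0,1)$ under $e(x)=-\cos\pi F(x)$, where $F$ is the increasing inverse of $\operatorname{Re}\Psi$. Since the later generations move points by $O(\lambda2^{-M})$ in total,
$$F(x)=F_M(x'),\qquad|x'-x|\le C\lambda2^{-M},\tag{20}$$
for $x\notin\{k_j\}$. Here $x'$ and $x$ lie on the same side of every $k_j$ with $|j|\le2^M$.

### B. A product formula

Put $d_j(x)=|x-k_j|$, $d_0(x)=\|x\|$ and $b_j=\eta/|j|$, and define
$$w_j(d)=\big[1+h_j^2(d^{-2}-b_j^{-2})_+\big]^{1/2},\qquad w_0(d)=1/d,$$
$$P_M=\prod_{|j|\le2^M}w_j(d_j),\qquad\Phi_M=\prod_{|j|\le2^M}w_j(\max(d_j,R_M)).$$
A superscript $\pm$ means that $h_j$ is replaced by $(1\pm C\lambda)h_j$. Each $\ln w_j$ is a nonincreasing, 1-Lipschitz function of $\ln d$.

Call $j\neq0$ *near* $x$ if $d_j(x)\le4b_j$. If $i\ne j$ are both near $x$ and $|i|\le|j|$, then $c_0/|j-i|\le\|(j-i)\omega\|\le8\eta/|i|$. Therefore
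$$|j|\ge c|i|/\eta,\qquad d_j\le C\eta\,d_i,\qquad d_i=\|(j-i)\omega\|\,(1+O(\eta)).\tag{21}$$
The same holds for $i=0$. The distances to the near labels thus decrease geometrically. Consequently $\Phi_M(y)\asymp\Phi_M(x)$ for $|y-x|\le2R_M$.

To differentiate $F_M$ at a real point $y$, put $y_m=f_{m+1}\circ\dots\circ f_M(y)$. Let $m'>m$ be the lowest generation that moves the point, if there is one. Then $|y_m-y|\le C\lambda2^{-m'}$, while $y_m$ lies in a box of generation $m'$. So
$$d_j(y_m)=d_j(y)(1+O(\lambda))\qquad\text{for }|j|\le2^m,$$
and likewise $\sin\pi F_M(y)\asymp d_0(y)$. By (18) and the chain rule,
$$\frac{c\,e^{-C\lambda^2M}}{P_M^+(y)}\le\frac{d}{dy}\big(-\cos\pi F_M(y)\big)\le\frac{C\,e^{C\lambda^2M}}{P_M^-(y)}.\tag{22}$$

Let $\rho_M(x)=\min_\pm|e(x\pm R_M)-e(x)|$, omitting a side that leaves $(0,1)$. The interval of radius $\rho_M(x)$ about $e(x)$ has $\nu_0$-mass between $R_M$ and $2R_M$.

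At most one of the points $0$, $1$, $k_j$ with $|j|\le2^M$ lies within $2R_M$ of $x$. On the side facing away from it, $F_M$ has no jump, and $P_M\ge\Phi_M$ everywhere. On at least a quarter of either side all $d_j\ge R_M/4$, so that $P_M\le C\Phi_M$ there. Integrating (22) and using (20), we obtain
$$\frac{c\,e^{-C\lambda^2M}\,2^{-M}}{\Phi_M^+(x)}\le\rho_M(x)\le\frac{C\,e^{C\lambda^2M}\,2^{-M}}{\Phi_M^-(x)}.\tag{23}$$

Now $\tau_0(q)$ is the supremum of those $\tau$ for which $\int_0^1r^{-\tau-1}S_q(r)\,dr$ is finite, with $S_q$ computed for $\nu_0$. The mass of the interval of radius $r$ about $e(x)$, raised to the power $q-1$, is comparable to
$$\sum_{M:\,\rho_M\le r}2^{-M(q-1)}\quad(q>1),\qquad 1+\sum_{M:\,\rho_M>r}2^{-M(q-1)}\quad(q<1).$$
So for $\tau(q-1)>0$ the integral is finite exactly when $\sum_M2^{-M(q-1)}\int\rho_M^{-\tau}dx$ is.

Let $s(\tau)$ be the infimum of those $s$ for which
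$$\sum_M2^{-M(s-1)}\int_0^1\Phi_M^\tau\,dx<\infty.\tag{24}$$
By (19) and (23), $\tau(q)$ is determined by
$$q=\tau+s(\tau)+O(\lambda^2).\tag{25}$$
Precisely, $\tau(q)\ge\tau$ if $q-\tau>s(\tau)+C\lambda^2$, and $\tau(q)\le\tau$ if $q-\tau<s(\tau)-C\lambda^2$. In each implication $s$ is computed from the appropriate product $\Phi^\pm$.

*Reduction to constant $\kappa$.* We shall estimate $s(\tau)$ for heights $h_j=\kappa/|j|$ with a constant $\kappa\asymp\lambda$. The estimates will remain true when the integral in (24) is restricted to any fixed interval. This suffices, because $\Phi_M$ increases with each $h_j$.

Indeed, for $\tau>0$, equation (14) bounds $s(\tau)$ above by its value for $\kappa=\kappa_++\eta\lambda$. It bounds $s(\tau)$ below by the value for $\kappa=\kappa_+-\eta\lambda$, on restricting to a small interval where $\kappa(k)$ is close to $\kappa_+$. Slits at a fixed positive distance from that interval contribute only a bounded factor. For $\tau<0$ the same argument applies with $\kappa_-\mp\eta\lambda$. If $\kappa_-=0$, the upper bound is simply $s(\tau)\le1$.

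### C. Positive $\tau$

We need an equidistribution estimate. If $W\ge0$ on the circle has variation at most $V\int W$, with $V\ge1$, then
$$\sum_{n=1}^NW(\pm n\omega)=\big(N+O(\sqrt{NV})\big)\int W\qquad(N\ge cV).\tag{26}$$
To see this, cut the sum into blocks whose length is a continued fraction denominator of order $\sqrt{NV}$. By the Denjoy–Koksma inequality [15], each block produces an error at most $\operatorname{Var}W$. The incomplete block is bounded by a complete one.

Write $w_j^\tau=1+g(d_j/h_j)$, where
$$g(u)=\big[1+(u^{-2}-u_*^{-2})_+\big]^{\tau/2}-1,\qquad u_*=\eta/\kappa.$$
For $\tau>0$, $g$ is nonnegative and nonincreasing. Expanding the product expresses $\Phi_M^\tau$ as a sum over chains of labels $j_1,\dots,j_p$ of increasing modulus.

By (21), only the last factor of a chain feels the cutoff $R_M$. Each earlier factor lies between the two values of the kernel
$$\mathcal K(i,j)=g\big(\|(j-i)\omega\|/h_i\big)$$
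obtained by multiplying $h_i$ by $1\pm C\eta$, where $i,j$ are consecutive labels of the chain. Conversely, if the smaller kernel is positive along a chain, all its labels are near every point at which the last factor is nonzero. The factor $w_0^\tau$ is comparable to $\|j_1\omega\|^{-\tau}$.

Now integrate the last factor over $x$ and sum over $M$ as in (24). The result is infinite if $s\le\max(1,\tau)$. Otherwise it is $|j_p|^{-s}$, up to constants independent of the chain. For $s>\max(1,\tau)$ the empty chain gives a finite contribution, and $\sum_{j\ne0}\|j\omega\|^{-\tau}|j|^{-s}<\infty$.

Convergence of (24) is therefore decided by
$$\Lambda_i(s)=\sum_{j\neq i}\mathcal K(i,j)\,|i/j|^s=(2+O(\eta))\sum_{n\ge1}(|i|/n)^s\,g(\|n\omega\|/h),\qquad h=\kappa/|i|.\tag{27}$$
Here we have used $|j|=|j-i|(1+O(\eta))$ and absorbed the factor $1\pm C\eta$ in $\kappa$.

If $\sup_i\Lambda_i<1$, the sum over the length $p$ of the chain is dominated by a geometric series, and (24) converges. If $\inf_i\Lambda_i\ge1$, each length contributes at least a fixed amount, and (24) diverges. For divergence, the chains starting from a single label $j_1$ suffice, so the integral may be restricted to any fixed interval.

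The number of $n\le N$ with $\|n\omega\|\le y$ is zero for $Ny<c_0$. Otherwise it is $2Ny+O(\sqrt{Ny})$, by (26). Partial summation gives
$$\sum_{\|n\omega\|\le y}n^{-s}=y^s\Big[\frac2{s-1}+O(1)\Big].$$
Integrating this against the positive measure $-dg$, we find, uniformly in $i$,
$$\Lambda_i(s)=\big(1+O(\eta)+O(s-1)\big)\frac{4\kappa^s}{s-1}\int_0^{u_*}u^{s-1}g(u)\,du.\tag{28}$$
It remains to locate the value of $s$ at which $\Lambda_i$ crosses 1.

*The case $0<\tau<1$.* For $s-1\asymp\kappa$ we have $\kappa^s\sim\kappa$, and twice the integral in (28) tends to
$$\mathcal C(\tau)=\int_{-\infty}^\infty\big[(1+u^{-2})^{\tau/2}-1\big]du=2\tau\int_0^\infty(1+v^2)^{\frac\tau2-1}dv=\tau\sqrt\pi\,\frac{\Gamma(\frac{1-\tau}2)}{\Gamma(1-\frac\tau2)}.\tag{29}$$
Thus $s(\tau)=1+2\kappa\,\mathcal C(\tau)(1+O(\eta)+o(1))$. By (25), this proves (5) for $1<q<2$.

*The case $\tau=1+O(\sqrt\kappa)$.* Take $s-1$ and $s-\tau$ positive and of order $\sqrt\kappa$. We have $g(u)=u^{-\tau}+O(1)$ for $u\le1$ and $g(u)=O(u^{-2})$ for $u\ge1$. The integral in (28) is therefore $(s-\tau)^{-1}+O(1)$, and
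$$\Lambda_i(s)=\frac{4\kappa\,(1+O(\eta)+o(1))}{(s-1)(s-\tau)}.\tag{30}$$
With $q=2+x\sqrt\kappa$ and $\tau=1+y\sqrt\kappa$, equation (25) becomes $(x-y)(x-2y)=4$, both factors being positive. The solution is (6).

*The case $1<\tau<2$.* Take $s-\tau\asymp\kappa^\tau$ and write $g(u)=u^{-\tau}\mathbf 1_{u\le1}+O(\min(1,u^{-2}))$. The remainder contributes $O(\kappa^s)$, as in (28). Hence
$$\Lambda_i(s)=(2+O(\eta))\,\kappa^s\Big[\sum_{\|n\omega\|\le h}(hn)^{\tau-s}(n\|n\omega\|)^{-\tau}+O(1)\Big].\tag{31}$$

By the counting estimate above, the terms of a dyadic block with $n\|n\omega\|\geq T$ contribute $O(T^{1-\tau})$ to $\sum(n\|n\omega\|)^{-\tau}$. This shows that $Z^\pm$ are finite and continuous in $\tau$. They are positive because each continued fraction denominator contributes at least 1. The same bound lets us replace the condition $\|n\omega\|\le h$ in (31) by $n\ge1/h$, at a cost $O(1)$.

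Split the sum into the ranges $A^k\le hn<A^{k+1}$, with $A$ large. The bracket in (31) then lies between $(Z^--o(1))/(s-\tau)$ and $(Z^++o(1))/(s-\tau)$. So, in the limit, $(s(\tau)-\tau)/(2\kappa^\tau)$ lies between $Z^-(\tau)$ and $Z^+(\tau)$, locally uniformly in $\tau$. Since $\lambda^2=o(\kappa^\tau)$, equation (25) gives (7).

*The case $\tau\ge2-O(\lambda^2)$.* Here (28) gives $\Lambda_i\le C\kappa^s/(s-\tau)+o(1)$. Thus $\tau\le s(\tau)\le\tau+C\lambda^2$, which proves the statement for $q\ge4$.

For a quadratic irrational, Borda [16, Theorem 11] proved that
$$\sum_{n\le N}(n\|n\omega\|)^{-\tau}=Z(\tau)\ln N+O(1)\qquad(\tau>1),$$
with an explicit constant. Hence $Z^\pm=Z$. In terms of Dedekind zeta functions, his constant is
$$Z(\tau)=\frac{5^{\tau/2}\,\zeta_{\mathbb Q(\sqrt5)}(\tau)}{\ln\frac{1+\sqrt5}2}\ \ \text{for }\omega=\tfrac{\sqrt5-1}2,\qquad Z(\tau)=\frac{8^{\tau/2}\,\zeta_{\mathbb Q(\sqrt2)}(\tau)}{\ln(1+\sqrt2)}\ \ \text{for }\omega=\sqrt2-1.\tag{32}$$

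### D. Negative $\tau$

Now $g\le0$ and the expansion in chains alternates in sign, so we proceed by blocks of generations. Let $U$ be a fixed interval with endpoints among $0$, $1$ and the $k_j$. For large $M$ put $W_M=P_M^\tau\mathbf 1_U$.

The points $k_j$, $|j|\le2^M$, cut $U$ into intervals $B$ of length $\asymp2^{-M}$. On each $B$, $W_M$ is the product of two monotone factors, coming from the endpoints, and a third factor. By (21), the logarithm of the third factor has derivative $O(2^M)$.

Hence $\sup_BW_M$, $\operatorname{Var}_BW_M$ and $\sup_B\Phi_M^\tau$ are bounded by a constant times the value of $W_M$ at the midpoint of $B$. On the middle half of $B$, $W_M$ is comparable to that value. Therefore
$$\int_U\Phi_M^\tau\asymp\int W_M,\qquad\operatorname{Var}W_M\le C2^M\int W_M,\tag{33}$$
with constants independent of $\eta$ and $\lambda$.

Fix a large integer $\ell$ and take $\eta\ll2^{-\ell}$. For $2^M<|j|\le2^{M+\ell}$, the intervals $d_j\le b_j$ are disjoint, and they lie at distance at least $c2^{-M-\ell}$ from the earlier points. On each of them $W_M=W_M(k_j)(1+O(\eta2^\ell))$. Thus
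$$\int W_{M+\ell}-\int W_M=\kappa\,\mathcal C(\tau)\big(1+O(\eta2^\ell)+o(1)\big)\sum_{2^M<|j|\le2^{M+\ell}}\frac{W_M(k_j)}{|j|}.$$
By (26), (33) and partial summation, the last sum equals $(2\ell\ln2+O(1))\int W_M$. Iterating gives
$$s(\tau)=1+2\kappa\,\mathcal C(\tau)\big(1+O(1/\ell)+O(\eta2^\ell)+o(1)\big).$$
We let $\lambda\to0$, then $\eta\to0$, then $\ell\to\infty$. By (25) and (29), this proves (5) for $q<1$ and completes the proof of the theorem.

## IV. Comparison with first order theory and conclusion

The theorem replaces the predictions of [3] as follows. The entries give the leading term of $1-D_q$, with $G(q)=\Gamma(1-\frac q2)/\Gamma(\frac{3-q}2)$.

| Model | Range | Prediction of [3] | Infinite chain |
|---|---|---|---|
| diagonal, off-diagonal | $q<2$ | $4\lambda/\pi^2$ | $2\pi^{-3/2}G(q)\,\lambda$ |
| diagonal, off-diagonal | $q=2$ | $4\lambda/\pi^2$ | $\sqrt{2\lambda}/\pi$ |
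| onsite | $q<1$ | equation (3) | $o(\lambda)$ |
| onsite | $1<q<2$ | equation (3) | $4\pi^{-3/2}G(q)\,\lambda$ |
| onsite | $q=2$ | $8\lambda/\pi^2$ | $2\sqrt\lambda/\pi$ |

The diagonal and off-diagonal chains are thus multifractal already at first order. Their box dimension $D_0$ agrees with [3]. The local dimensions of $\nu$ lie almost everywhere between $D_{1+\varepsilon}$ and $D_{1-\varepsilon}$ for every $\varepsilon>0$. So (5) also gives their information dimension, $1-2\lambda/\pi+o(\lambda)$.

The differences have two sources. First, the expansion of [3] requires every gap to be narrower than the neighboring bands, that is, $\lambda n_l\ll1$. Their numerical test of $f(\alpha)$ had $\lambda n_l\le2$, close to this regime. In the infinite chain the square root edges of each gap are fully resolved, and the linear weight $2\tau$ of a gap becomes $\mathcal C(\tau)$. The two weights agree at $\tau=-1$, which explains the correct value of $D_0$.

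Second, in the onsite model the first order calculation averages $\kappa(k)$ over the band. The infinite chain selects its extreme values instead, in line with the energy dependence of the local dimension found in [8].

For the periodic chain, the bulk branch $q=1+\tau$ meets the van Hove branch $q=2\tau$ at $q=2$. By (30), the potential turns this intersection into an avoided crossing,
$$(q-1-\tau)(q-2\tau)\simeq4\kappa_+ ,$$
which is the origin of the square root law.

In conclusion, the leading correction is independent of the irrational for $q<2$, as Rüdinger and Sire anticipated, and it remains so throughout the crossover. This universality is lost beyond the crossover: for instance, the two coefficients in (32) tend to different values, about $12.07$ and $13.02$, as $q\to4$. The coefficient of $\lambda^2$ for $q\ge4$, and irrationals with unbounded partial quotients, are not treated here.

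## References

[1] A. Sütő, J. Stat. Phys. **56**, 525 (1989).

[2] J. Bellissard, B. Iochum, E. Scoppola and D. Testard, Commun. Math. Phys. **125**, 527 (1989).

[3] A. Rüdinger and C. Sire, J. Phys. A **29**, 3537 (1996).

[4] H. G. E. Hentschel and I. Procaccia, Physica D **8**, 435 (1983); T. C. Halsey *et al.*, Phys. Rev. A **33**, 1141 (1986).

[5] C. Sire and R. Mosseri, J. Physique **50**, 3447 (1989).

[6] D. Damanik and A. Gorodetski, Commun. Math. Phys. **305**, 221 (2011); Geom. Funct. Anal. **22**, 976 (2012); Commun. Math. Phys. **323**, 497 (2013).

[7] D. Damanik, A. Gorodetski and W. Yessen, Invent. Math. **206**, 629 (2016).

[8] W. Yessen, arXiv:1111.0953.

[9] A. Luna, arXiv:2408.01637.

[10] S. Jang and A. Luna, arXiv:2612.34690.

[11] J. Cao and Y. Qu, arXiv:2310.07305 and arXiv:2612.41955.

[12] G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices* (AMS, 2000).

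[13] V. A. Marchenko and I. V. Ostrovskii, Math. USSR Sb. **26**, 493 (1975); A. Eremenko and P. Yuditskii, Contemp. Math. **578**, 99 (2012).

[14] L. V. Ahlfors, *Lectures on Quasiconformal Mappings* (Van Nostrand, 1966).

[15] M. R. Herman, Publ. Math. IHÉS **49**, 5 (1979).

[16] B. Borda, arXiv:2512.03884.
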